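\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\dfn}[1]{\textit{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Geometric representations of linear codes by cones over hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rytíř proved that a linear code with a basis over the prime field can be obtained, without loss of dimension, by puncturing the kernel of the incidence matrix of a two dimensional simplicial complex. For a finite code, the complex can be chosen so that it determines the weight enumerator by an explicit formula. We give a short proof of this theorem in full. Our complex is an explicit list of triangles, obtained by taking cones over a union of hexagons, and its kernel is found by direct substitution. The tunnels, spheres, multispheres and balancing algorithm of the original proof are not needed.
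\end{abstract}

2020 MSC: 05C65, 94B05, 55U10

\section{Introduction}
This note gives a short proof of Rytíř's representation theorem for linear codes~\cite{rytir}. The theorem grew out of the work of Galluccio and Loebl~\cite{gl1}, who expressed the weight enumerator of the cycle space of a graph of genus $g$ through $4^g$ Pfaffians. Loebl proposed that simplicial complexes might play the role of the graph for other codes. Rytíř constructed complexes that carry the weight enumerator, first for binary codes~\cite{rytirbin} and then for all codes that have a basis over the prime field~\cite{rytir}.

We recall the terminology of~\cite{rytir}. A \dfn{linear code} of length $n\geq1$ over a field $\FF$ is a subspace $\cC\subseteq\FF^n$. A codeword $c=(c^1,\dots,c^n)$ has \dfn{support} $\supp c=\{j: c^j\neq0\}$ and \dfn{weight} $w(c)=\lvert\supp c\rvert$. A non-zero codeword $c$ is \dfn{minimal} if every codeword $c'$ with $\supp c'\subseteq\supp c$ is a scalar multiple of $c$.\footnote{The definition in~\cite{rytir} is printed with the conclusion $c'=c$. Our argument applies to that wording as well.} A finite code has the \dfn{weight enumerator} $W_\cC(x)=\sum_{c\in\cC}x^{w(c)}$. Erasing a set $S$ of coordinates from all codewords gives the \dfn{punctured code} $\cC/S$. A basis of $\cC$ is \dfn{representable} if, for each of its vectors, some cyclic subgroup of $(\FF,+)$ contains all entries of that vector.

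A \dfn{triangular configuration} $\Delta$ is a finite two dimensional simplicial complex without isolated vertices. We describe complexes abstractly; placing the vertices at affinely independent points makes them geometric. The \dfn{cycle space} $\ker\Delta$ is the kernel over $\FF$ of the $0/1$ edge--triangle incidence matrix. Thus it consists of the functions $\varphi$ from the triangles to $\FF$ that satisfy
\[
\Sigma_\varphi(\eps):=\sum_{t\supset\eps}\varphi(t)=0\qquad\text{for every edge $\eps$ of $\Delta$.}
\]
We call $\Delta$ a \dfn{triangular representation} of $\cC$ if $\cC=\ker\Delta/S$ for a set $S=S(\ker\Delta,\cC)$ of triangles, and some linear bijection $\cC\to\ker\Delta$ sends minimal codewords to minimal codewords. A code that has one is \dfn{triangular representable}.

\subsection{Motivation}
The proof in~\cite{rytir} attaches one block of triangles per basis vector to a common set of coordinate triangles. It doubles the code, makes all blocks the same size $e$, and reads weights modulo $e$. We keep this plan, together with its argument for minimal codewords. The work in~\cite{rytir} lies in producing the blocks. Each distinct entry of a basis vector receives an oriented sphere. Systems of tunnels join these into a multisphere and force the right ratios between the entries, and further tunnels lead to the coordinate triangles. Finally, an algorithm with two kinds of subdivision equalizes the sizes of the blocks.

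Two observations replace all of this. First, if an integer vector $b$ is doubled to $(b,-b)$ rather than $(b,b)$, it becomes an alternating sum of unit vectors, of any sufficiently large even length. So only the ratios $\pm1$ occur, and the blocks have equal size from the start. Second, one term of this sum is realized by the cone over a hexagon. Two sides of the hexagon connect it to the neighbouring terms, one side delivers the unit vector, and a cone with a common apex absorbs the other three.

Related universality results are known. A theorem of Reid, proved by Cordovil~\cite{cordovil}, says that a matroid representable over a prime field has a series extension represented by the boundaries of a set of triangles. Ding, Kyng, Probst Gutenberg and Zhang~\cite{dkpz} encode linear systems in boundary matrices by punctured spheres and tubes, after first making the row sums zero; Leditto~\cite{leditto} gives a version with blocks of equal size. De Loera and Onn~\cite{dlo} encode rational polytopes as three-way tables with prescribed line sums. Copying a variable around a cycle, and absorbing unwanted equations in a layer of slack variables, are familiar devices that appear in~\cite{dlo}. Our link edges and common apex are instances of them. The proof below uses none of these results and no lemma of~\cite{rytir}.

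\subsection{Main results}
The statements in this introduction are Rytíř's. Our contribution is the construction in Section~\ref{sec:rep}.

\begin{thm}[{\cite[Theorem 1.2]{rytir}}]
\label{thm:main}
Every linear code $\cC\subseteq\FF^n$ with a representable basis has a triangular representation $\Delta$. For finite $\cC$ one can choose $\Delta$ so that, writing $W_{\ker\Delta}(x)=\sum_{i=0}^m a_ix^i$, we have
\[
W_\cC(x)=\sum_{i=0}^m a_i\,x^{(i\bmod e)/2},\qquad e=\frac{\lvert S(\ker\Delta,\cC)\rvert-n}{\dim\cC}.
\]
\end{thm}

For $\cC=\{0\}$ the quotient is undefined, and we read the condition on $e$ as $\lvert S\rvert=n+e\dim\cC$.

\begin{cor}
\label{cor:prime}
Theorem~\ref{thm:main} applies to every linear code over $\mathbb{Q}$ or over $GF(p)$ with $p$ prime.
\end{cor}

The hypothesis of Theorem~\ref{thm:main} is also necessary.

\begin{thm}[{\cite[Theorem 1.4 and Corollary 1.5]{rytir}}]
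\label{thm:converse}
Every triangular representable code has a representable basis. Over each field that is not a prime field, some code is not triangular representable.
\end{thm}

\subsection{Potts model}
Let $G$ be a graph whose edges all have weight $J$. Its \dfn{$q$-Potts partition function} is $P^q(G,x)=\sum_\sigma x^{J\nu(\sigma)}$, where $\sigma$ ranges over all assignments of $q$ colours to the vertices and $\nu(\sigma)$ counts the edges with equally coloured ends. We recover \cite[Theorem 1.6]{rytir} with an explicit modulus.

\begin{thm}
\label{thm:potts}
If $G$ is connected with $n\geq1$ edges and $q$ is prime, then there is a triangular configuration $\Delta$ whose enumerator $W_{\ker\Delta}(x)=\sum_i a_ix^i$ over $GF(q)$ satisfies
\[
P^q(G,x)=q\,x^{Jn}\sum_i a_i\,x^{-J(i\bmod 18n)/2}.
\]
\end{thm}

\section{Triangular representations}
\label{sec:rep}
Fix a field $\FF$, vectors $b_1,\dots,b_d\in\ZZ^n$, and an integer $h\geq n$ such that $h\geq\lVert b_i\rVert_1=\sum_j\lvert b_i^j\rvert$ for all $i$. Integers are read in $\FF$ where needed.

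\subsection{Alternating sums}
Let $\delta_1,\dots,\delta_{2n}$ be the unit vectors of $\ZZ^{2n}$. The positive entries of $(b_i,-b_i)$ add up to $\lVert b_i\rVert_1$ and the negative ones to $-\lVert b_i\rVert_1$. Hence $(b_i,-b_i)$ is a sum of $\lVert b_i\rVert_1$ differences of unit vectors. Append copies of $\delta_1-\delta_1$ until there are $h$ differences. This gives indices $j(i,k)\in\{1,\dots,2n\}$ with
\begin{equation}
\label{eq:alt}
(b_i,-b_i)=\sum_{k=1}^{2h}(-1)^k\,\delta_{j(i,k)}\qquad(i=1,\dots,d).
\end{equation}
From now on $k$ is taken modulo $2h$.

\subsection{Hexagons $H_{ik}$}
We build a graph $\Gamma$. Begin with pairwise disjoint edges: a \dfn{coordinate edge} $r_js_j$ for each $j=1,\dots,2n$, and a \dfn{link edge} $u_{ik}v_{ik}$ for each pair $(i,k)$. Then, for each $(i,k)$ and with $j=j(i,k)$, add the three \dfn{private edges}
\[
v_{ik}u_{i,k+1},\qquad v_{i,k+1}r_j,\qquad s_ju_{ik}.
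\]
They complete the hexagon
\[
H_{ik}=(u_{ik},\,v_{ik},\,u_{i,k+1},\,v_{i,k+1},\,r_j,\,s_j),
\]
in which every second edge is private; see Figure~\ref{fig:hex}. Since $k+1\not\equiv k$, no private edge is a link edge, and the ends of a private edge determine the pair $(i,k)$ for which it was added. So each private edge lies in exactly one of the hexagons. The link edge $u_{ik}v_{ik}$ lies in exactly two, $H_{i,k-1}$ and $H_{ik}$. The coordinate edge $r_js_j$ lies in those $H_{ik}$ with $j(i,k)=j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\foreach \ang in {0,60,120,180,240,300} {\draw (0,0)--(\ang:1);}
\draw[line width=1.6pt] (180:1)--(120:1) (60:1)--(0:1) (300:1)--(240:1);
\draw[dashed] (120:1)--(60:1) (0:1)--(300:1) (240:1)--(180:1);
\foreach \ang in {30,150,270} {\node at (\ang:0.6) {$-\beta_{ik}$};}
\foreach \ang in {90,210,330} {\node at (\ang:0.6) {$\beta_{ik}$};}
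\node[fill=white,circle,inner sep=1pt] at (0,0) {$z_{ik}$};
\node[left] at (180:1) {$u_{ik}$};
\node[above] at (120:1) {$v_{ik}$};
\node[above] at (60:1) {$u_{i,k+1}$};
\node[right] at (0:1) {$v_{i,k+1}$};
\node[below] at (300:1) {$r_j$};
\node[below] at (240:1) {$s_j$};
\end{tikzpicture}
\caption{The cone over $H_{ik}$, with the values of a kernel vector. Private edges are dashed.}
\label{fig:hex}
\end{figure}

\subsection{Triangular configuration $\Delta$}
Take a new vertex $z_{ik}$ for each hexagon and one more new vertex $o$. For a vertex $z$ and an edge $\eps$, write $z\eps$ for the triangle $\{z\}\cup\eps$. Let $\Delta$ consist of the following triangles and their faces:
\begin{itemize}
\item $z_{ik}\eps$, for each $(i,k)$ and each of the six edges $\eps$ of $H_{ik}$;
\item $o\eps$, for each private edge and each coordinate edge $\eps$.
\end{itemize}
Put $t_j=or_js_j$. Each hexagon $H_{ik}$ accounts for nine of the remaining triangles: six with apex $z_{ik}$, and three with apex $o$ over its private edges. Let $T_i$ be the set of these triangles for $k=1,\dots,2h$. The triangles of $\Delta$ are thus partitioned into $t_1,\dots,t_{2n}$ and the blocks $T_1,\dots,T_d$, each of size
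\[
e:=18h>2n.
\]

\begin{prop}
\label{prop:kernel}
There is a linear bijection $\alpha\mapsto\varphi_\alpha$ from $\FF^d$ to $\ker\Delta$ such that
\[
\bigl(\varphi_\alpha(t_1),\dots,\varphi_\alpha(t_{2n})\bigr)=\sum_{i=1}^d\alpha_i\,(b_i,-b_i)
\qquad\text{and}\qquad
\varphi_\alpha(t)=\pm\alpha_i\ \text{ for all }t\in T_i.
\]
\end{prop}

\begin{proof}
There are five kinds of edges in $\Delta$. We solve the equations $\Sigma_\varphi=0$ one kind at a time.
\begin{enumerate}
\item \emph{Edges at $z_{ik}$.} These equations say that the values of $\varphi$ alternate in sign around $z_{ik}$. Equivalently, there is $\beta_{ik}\in\FF$ such that $\varphi(z_{ik}\eps)$ is $\beta_{ik}$ for the three private edges $\eps$ of $H_{ik}$ and $-\beta_{ik}$ for the other three.

\item \emph{Link edges.} The equation at $u_{ik}v_{ik}$ is $-\beta_{i,k-1}-\beta_{ik}=0$. As $2h$ is even, the solutions are $\beta_{ik}=(-1)^k\alpha_i$ with $\alpha\in\FF^d$ arbitrary.

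\item \emph{Private edges.} The equation at a private edge $\eps$ of $H_{ik}$ is $\varphi(o\eps)=-\beta_{ik}$.

\item \emph{Coordinate edges.} The equation at $r_js_j$ is
\[
\varphi(t_j)=\sum_{(i,k):\,j(i,k)=j}(-1)^k\alpha_i .
\]
By~\eqref{eq:alt}, the right side is the $j$th entry of $\sum_i\alpha_i(b_i,-b_i)$.

\item \emph{Edges $oy$, with $y$ a vertex of $\Gamma$.} These equations follow from the others. Every triangle containing $y$ has two edges at $y$, and exactly one of them lies in $\Gamma$. Summing $\varphi$ over these triangles in two ways gives
\[
\Sigma_\varphi(oy)+\sum_{(i,k):\,y\in H_{ik}}\Sigma_\varphi(z_{ik}y)=\sum_{\eps\in E(\Gamma):\,y\in\eps}\Sigma_\varphi(\eps),
\]
and all terms other than $\Sigma_\varphi(oy)$ vanish by steps 1--4.
\end{enumerate}
Thus each $\alpha\in\FF^d$ gives exactly one solution $\varphi_\alpha$, and there are no other solutions. The formulas above are linear in $\alpha$ and give the stated values. The values on the blocks show that $\varphi_\alpha=0$ only for $\alpha=0$.
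\end{proof}

\section{Weight enumerator}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide each vector of a representable basis by a generator of a cyclic group containing its entries. The result is a basis of $\cC$ that is the image in $\FF^n$ of integer vectors $b_1,\dots,b_d$. Construct $\Delta$ from these vectors, and for $c=\sum_i\alpha_ib_i$ put $f(c)=\varphi_\alpha$. By Proposition~\ref{prop:kernel}, the map $f\colon\cC\to\ker\Delta$ is a linear bijection, and $f(c)$ restricts to $(c,-c)$ on $t_1,\dots,t_{2n}$. Let $S$ consist of all triangles except $t_1,\dots,t_n$. Then
\[
\cC=\ker\Delta/S\qquad\text{and}\qquad\lvert S\rvert=n+ed,
\]
so $e$ is the number named in the theorem.

Let $c$ be minimal and suppose that $\supp f(c')\subseteq\supp f(c)$. Restriction to $t_1,\dots,t_n$ gives $\supp c'\subseteq\supp c$. So $c'$ is a multiple of $c$, and $f(c')$ is the same multiple of $f(c)$. Since $f$ is onto, $f(c)$ is minimal. Hence $\Delta$ is a triangular representation of $\cC$.

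The block $T_i$ contributes $e$ to the weight of $f(c)$ if $\alpha_i\neq0$, and nothing otherwise. Therefore
\begin{equation}
\label{eq:weight}
w(f(c))=2w(c)+e\,\lvert\{i:\alpha_i\neq0\}\rvert .
\end{equation}
As $2w(c)\leq2n<e$, we get $w(c)=(w(f(c))\bmod e)/2$. For finite $\cC$, summing $x^{w(c)}$ over all $c$ gives the formula for $W_\cC$.
\end{proof}

One can also make $f^{-1}$ preserve minimality. Take the basis in reduced echelon form and clear denominators. Each $\alpha_i$ is then a fixed non-zero multiple of a coordinate of $c$, so $\supp c'\subseteq\supp c$ is equivalent to $\supp f(c')\subseteq\supp f(c)$.

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Finitely many elements of a prime field lie in one cyclic subgroup. In $GF(p)$ it is generated by $1$, and in $\mathbb{Q}$ by the reciprocal of a common denominator. So every basis is representable.
\end{proof}

\subsection{Multivariate weight enumerator and the Potts model}
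The same $\Delta$ gives the multivariate formula of \cite[Section 3.2]{rytir}. Assign one of the variables $x_1,\dots,x_\ell$ to each coordinate of a finite code $\cC$. The \dfn{multivariate weight enumerator} is the sum, over all codewords, of the product of the variables on the support. Give $t_j$ and $t_{n+j}$ the variable of coordinate $j$, and give $x_\ell$ to all other triangles. As in~\eqref{eq:weight}, the monomial of $f(c)$ is the square of the monomial of $c$ times a power of $x_\ell^e$. So the enumerator of $\cC$ arises from that of $\ker\Delta$ by reducing the exponent of $x_\ell$ modulo $e$ and then halving all exponents.

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
We pass to a code as in~\cite{gl2,rytir}. Let $\cC$ be the row space over $GF(q)$ of an oriented vertex--edge incidence matrix $O$ of $G$, and view a colouring $\sigma$ as a row vector over $GF(q)$. Then $w(\sigma O)=n-\nu(\sigma)$. Since $G$ is connected, the kernel of $\sigma\mapsto\sigma O$ consists of the $q$ constant vectors. Hence $P^q(G,x)=q\,x^{Jn}W_\cC(x^{-J})$. A basis chosen among the rows of $O$ has entries $0,\pm1$, so the proof of Theorem~\ref{thm:main} applies with $h=n$ and $e=18n$.
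\end{proof}

\section{Triangular non-representability}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\mathbb{P}$ be the prime subfield of $\FF$, and let $\cC=\ker\Delta/S$. The incidence matrix of $\Delta$ has entries in $\mathbb{P}$, so Gaussian elimination gives a basis of $\ker\Delta$ with entries in $\mathbb{P}$. After puncturing, these vectors span $\cC$, so they include a basis of $\cC$ contained in $\mathbb{P}^n$. This basis is representable, as in the proof of Corollary~\ref{cor:prime}.

If $\theta\in\FF\setminus\mathbb{P}$, the code spanned by $(1,\theta)$ contains no non-zero vector of $\mathbb{P}^2$. By the previous paragraph it is not triangular representable.
\end{proof}

\end{document}
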